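\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\mathrm{vol}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle f\rangle_{#1}}
\newcommand{\unifmod}{\mathrm{Unf}_{\alpha,C}(n)}
\newcommand{\poimod}{\mathrm{Poi}_{\alpha,C}(n)}

\begin{document}

\title{Exact Asymptotics for the Spectral Gap of Random Hyperbolic Graphs and Related Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
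\maketitle

\begin{abstract}
For $\frac12<\alpha<1$, the spectral gap of the giant component of a random hyperbolic graph is known to lie between $\Omega(n^{-(2\alpha-1)}/\log n)$ and $n^{-(2\alpha-1)}(\log n)^{1+o(1)}$. We prove that it is asymptotic to a constant multiple of $n^{-(2\alpha-1)}\log n$. More generally, we show that every fixed eigenvalue of the normalized Laplacian, once rescaled, converges in probability to the corresponding eigenvalue of an explicit fractional Laplacian on the circle. The first two non-constant eigenvectors recover the angular coordinates of the vertices.

We also find the limiting distance to stationarity of the lazy random walk from a worst starting vertex. The mixing time has order $n^{2\alpha-1}/\log n$ and there is no cutoff. Finally, we obtain the conductance and the minimum bisection up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}
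The random hyperbolic graphs of Krioukov et al.~\cite{KPKVB10} are sparse, scale-free and clustered, and for this reason they are a popular model of complex networks. They are poor expanders, since few edges cross a diameter of the disk in which they are drawn. Kiwi and Mitsche~\cite{KM18} quantified this by locating the spectral gap up to polylogarithmic factors. Here we determine its asymptotic value and identify the operator responsible for it.

We use the formalization of~\cite{GPP12}. Fix $\frac12<\alpha<1$ and $C\in\RR$, and put $R:=2\log n+C$. Let $\mu$ be the law of a point $(r,\theta)$ of the hyperbolic plane whose polar coordinates are independent, with $\theta$ uniform in $[0,2\pi)$ and $r$ of density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R)$. The graph $G=(V,E)$ is built as follows.
\begin{itemize}
\item In the model $\unifmod$, the set $V$ consists of $n$ independent samples from $\mu$. In the model $\poimod$, it is a Poisson process of intensity $n\mu$.
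\item Distinct $u,v\in V$ are adjacent when their hyperbolic distance is at most $R$, that is, when
\begin{equation}\label{eq:cosh}
\cosh r_u\cosh r_v-\sinh r_u\sinh r_v\cos(\theta_u-\theta_v)\le\cosh R.
\end{equation}
\end{itemize}
The vertices with $r_v\le R/2$ form a clique. As in~\cite{KM18}, the component $H=(U,F)$ containing them is called the \emph{center component}. With probability tending to $1$ it is the unique component of linear order~\cite{BFM15,FM18}.

Write $d(v)$ for the degree of $v$, and $\Vol(S):=\sum_{v\in S}d(v)$. Let $A_H$ and $D_H$ be the adjacency and degree matrices of $H$. The \emph{normalized Laplacian} $I-D_H^{-1/2}A_HD_H^{-1/2}$ has eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and $\lambda_1=\lambda_1(H)$ is the \emph{spectral gap}. If $\partial S$ is the set of edges between $S$ and $U\setminus S$, then the \emph{conductance} is
\[
h(H):=\min\big\{|\partial S|/\Vol(S): S\subseteq U,\ 0<\Vol(S)\le\tfrac12\Vol(U)\big\},
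\]
and the \emph{minimum bisection} $b(H)$ is the least value of $|\partial S|$ with $|S|=\lfloor|U|/2\rfloor$.

The main theorem of~\cite{KM18} is the bound $\lambda_1=\Omega(n^{-(2\alpha-1)}/D)$, where $D$ is the diameter of $H$. M\"uller and Staps~\cite{MS19} later proved that $D=O(\log n)$, which is the true order. Together with the upper bound of~\cite{KM18}, this gives, with probability tending to $1$,
\begin{equation}\label{eq:known}
\Omega\big(n^{-(2\alpha-1)}/\log n\big)\le\lambda_1(H)\le n^{-(2\alpha-1)}(\log n)^{1+o(1)}.
\end{equation}
To our knowledge these are the best bounds available.

\bigskip
\noindent\textbf{Notation.}
Asymptotics refer to $n\to\infty$, and implicit constants may depend on $\alpha$ and $C$. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$. It holds \emph{with extremely high probability (w.e.p.)} if it fails with probability $n^{-\omega(1)}$. Conditioning $\poimod$ on the event $|V|=n$, which has probability $\Theta(n^{-1/2})$, yields $\unifmod$. So w.e.p.\ statements pass from the first model to the second. We abbreviate $L:=\log n$. On the circle $\TT:=\RR/\ZZ$, we write $|y|$ for the distance from $y$ to $0$.

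\subsection{Main contributions}
All the results below hold in both models. Define
\[
c_\alpha:=\frac{4\,\Gamma(\frac32-\alpha)}{\sqrt{\pi}\,\Gamma(1-\alpha)},\qquad
\Lambda:=c_\alpha e^{-\alpha C}n^{2(1-\alpha)}\log n,\qquad
T:=\frac{\Vol(U)}{\Lambda},
\]
and, for integers $m\ge0$,
\begin{equation}\label{eq:gamma}
\gamma_m:=\frac{1-\alpha}{2\alpha-1}\Big(\prod_{i=0}^{m-1}\frac{i+\alpha}{i+1-\alpha}-1\Big).
\end{equation}
Thus $\gamma_0=0$, $\gamma_1=1$ and $\gamma_2=2/(2-\alpha)$. Our main theorem closes the gap in~\eqref{eq:known}.

\begin{theorem}\label{th:main}
There is a constant $\bar d=\bar d(\alpha,C)>0$ such that $\Vol(U)/n\to\bar d$ in probability. For every fixed $k\ge1$ the following hold.
\begin{enumerate}[(i)]
\item $T\lambda_k(H)\to\gamma_{\lceil k/2\rceil}$ in probability. In particular,
\[
\frac{\lambda_1(H)}{n^{-(2\alpha-1)}\log n}\longrightarrow\frac{c_\alpha e^{-\alpha C}}{\bar d}\qquad\text{in probability.}
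\]
\item W.e.p., $\lambda_k(H)\ge(1-o(1))\gamma_{\lceil k/2\rceil}\Lambda/(\bar dn)$.
\end{enumerate}
\end{theorem}

The matching upper bound does not hold w.e.p.\ (see Remark~\ref{rem:wep}). The same proof gives the limit in (i) for the eigenvalues of $D_H-A_H$, with $|U|/\Lambda$ in place of $T$.

Next we describe the eigenvectors. Let $\varphi_k$ be eigenvectors of $I-D_H^{-1}A_H$ for the eigenvalues $\lambda_k$, orthonormal with respect to the stationary measure $d(v)/\Vol(U)$.

\begin{theorem}\label{th:vectors}
For every fixed $m\ge1$ there is a random orthogonal $2\times2$ matrix $S_m$ such that
\[
\sum_{v\in U}\frac{d(v)}{\Vol(U)}\Big\|\big(\varphi_{2m-1}(v),\varphi_{2m}(v)\big)S_m-\sqrt2\,(\cos m\theta_v,\sin m\theta_v)\Big\|^2\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

Let $P:=\frac12(I+D_H^{-1}A_H)$ be the lazy random walk. Let $\Delta_H(s)$ be its total variation distance to stationarity after $s$ steps, maximized over the starting vertex, and let $t_{\mathrm{mix}}(\epsilon):=\min\{s:\Delta_H(s)\le\epsilon\}$. For $t>0$ put
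\[
q_t(x):=1+2\sum_{m\ge1}e^{-\gamma_mt}\cos(2\pi mx),\qquad\Delta(t):=\frac12\int_\TT|q_t(x)-1|\,dx.
\]

\begin{theorem}\label{th:mixing}
The function $\Delta$ is a continuous decreasing bijection from $(0,\infty)$ to $(0,1)$. For fixed $t>0$ and $0<\epsilon<1$,
\[
\Delta_H(\lfloor2tT\rfloor)\to\Delta(t)\qquad\text{and}\qquad t_{\mathrm{mix}}(\epsilon)/T\to2\Delta^{-1}(\epsilon)\qquad\text{in probability.}
\]
Hence a.a.s.\ $t_{\mathrm{mix}}(\epsilon)=\Theta(n^{2\alpha-1}/\log n)$, and the walk has no cutoff.
\end{theorem}

Our last result shows that cutting along a diameter of the disk is asymptotically optimal.

\begin{theorem}\label{th:cuts}
Let $p_\alpha:=\frac{4(1-\alpha)}{c_\alpha}\int_0^{1/2}y\,(\sin\pi y)^{-2\alpha}dy$. Then $Th(H)\to2p_\alpha$ and $b(H)/\Lambda\to p_\alpha$ in probability.
\end{theorem}

\subsection{Related work}
The closest work is~\cite{KM18}. Besides~\eqref{eq:known}, it gives the lower bound $b(H)=\Omega(n^{2(1-\alpha)}/D)$, and it shows that a half disk cuts $O(\Lambda)$ edges in expectation. Small cuts in the more general geometric inhomogeneous random graphs were found in~\cite{BKL19}. Kiwi, Schepers and Sylvester~\cite{KSS24} determined the order of the hitting and cover times. In their recent study of the voter model, Fernley and Hirsch~\cite{FH26} derive from~\cite{KM18} that the mixing time is at most $n^{2\alpha-1}(\log n)^{O(1)}$. Eigenvectors of the Laplacian have been used as a heuristic for recovering angular coordinates~\cite{AMA16}, and Theorem~\ref{th:vectors} justifies this.

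Mixing times of related one-dimensional models are studied in~\cite{BBY08} for long-range percolation and in~\cite{CS21} for scale-free percolation. Stable scaling limits for walks on long-range percolation clusters are proved in~\cite{CrS13}.

Several of our tools have precedents. Complete bipartite graphs between layers whose radii add up to about $R$ underlie the flow of~\cite{KM18}. Dyadic tilings of the disk appear in~\cite{FM18,MS19}, and are used to bound resistances in~\cite{KSS24}. Lemma~\ref{lem:fence} is a variant of the betweenness arguments of~\cite{FK18,KM18}. The half-plane limit in the proof of Lemma~\ref{lem:equi} is that of~\cite{FM18}, where the convergence of $|U|/n$ is proved. Deducing spectral convergence from a comparison of quadratic forms is standard for Euclidean proximity graphs~\cite{BIK14,GTS18}, and Lemma~\ref{lem:density} follows the Nash inequality method~\cite{DSC96}. The main new ingredient is Proposition~\ref{prop:lower}, which uses all layers at once and loses only a factor $1+o(1)$.

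\subsection{Organization}
Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:prelim} contains the geometric and probabilistic estimates and introduces the limiting quadratic form. Theorems~\ref{th:main} and~\ref{th:vectors} are proved in Section~\ref{sec:gap}, Theorem~\ref{th:mixing} in Section~\ref{sec:mixing}, and Theorem~\ref{th:cuts} in Section~\ref{sec:cuts}. Section~\ref{sec:conclusion} lists some open questions.

\section{Overview of the proof of the main theorems}\label{sec:overview}
Give each vertex the weight $w_v=e^{(R-r_v)/2}$, which is roughly its degree. An edge that spans a macroscopic angle needs endvertices whose weights have product of order at least $n$. The largest weight is about $n^{1/(2\alpha)}$, so either weight can range from $n^{1-1/(2\alpha)}$ to $n^{1/(2\alpha)}$. Each dyadic piece of this range supplies $\Theta(n^{2(1-\alpha)})$ long edges, which accounts for the factor $\log n$ in $\Lambda$. The number of edges spanning an angle $\theta$ is proportional to $|\sin(\theta/2)|^{-2\alpha}$. This is the kernel of a fractional Laplacian on the circle, and its eigenvalues are proportional to the $\gamma_m$.

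This count gives upper bounds on the eigenvalues, by testing with functions of the angle. For lower bounds we must show that nothing is gained by letting a function depend on more than the angle. We divide the disk into $M\approx2^{\sqrt{\log n}}$ sectors and replace a function $f$ by one number per sector, namely its average over a clique in that sector. We then show that this number approximates $f$ on the whole sector, and also approximates the average of $f$ over each layer of the sector. Both approximations lose powers of $\log n$ but gain a power of $M$, so their errors vanish. In particular the diameter of $H$ plays no role. The long edges between two sectors split into complete bipartite graphs between layers, and Jensen's inequality on each of them yields the limiting form with the right constant.

The same comparison gives a Nash inequality. It shows that the walk has a bounded density in $L^2$ after any fixed fraction of the relaxation time, and from then on only the low eigenvalues matter. Applied to indicator functions, the comparison reduces the cut problems to an isoperimetric inequality on the circle.

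\section{Preliminaries}\label{sec:prelim}
Put $N:=e^{R/2}=e^{C/2}n$. We describe a point $v$ by its \emph{position} $x_v:=\theta_v/(2\pi)\in\TT$ and its \emph{weight} $w_v:=e^{(R-r_v)/2}\in(1,N]$. We say that $v$ lies \emph{over} an arc $I$ if $x_v\in I$, and we write $U_I$ for the set of vertices of $U$ over $I$. Note that $r_v\le R/2$ means $w_v\ge\sqrt N$. For $1\le t\le N$, the density of the weight at $t$ and its tail are
\begin{equation}\label{eq:density}
2\alpha t^{-2\alpha-1}\frac{1-(t/N)^{4\alpha}}{(1-N^{-2\alpha})^2}\qquad\text{and}\qquad
\mu(w\ge t)=t^{-2\alpha}\Big(\frac{1-(t/N)^{2\alpha}}{1-N^{-2\alpha}}\Big)^2\le t^{-2\alpha}.
\end{equation}
Let $\zeta(y):=|\sin\pi y|$, so that $2|y|\le\zeta(y)\le\pi|y|$.

\begin{lemma}\label{lem:adj}
Let $u\ne v$ be vertices, $y:=x_u-x_v$ and $\varepsilon:=(\max\{w_u,w_v\}/N)^2$.
\begin{enumerate}[(i)]
\item If $(1+\varepsilon)\zeta(y)\le w_uw_v/N$, then $uv\in E$. In particular $uv\in E$ if $|y|\le w_uw_v/(7N)$.
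\item If $uv\in E$, then $(1-\varepsilon)\zeta(y)\le w_uw_v/N$ and $|y|\le w_uw_v/N$.
\item If $uv\in E$ and a vertex $u'\ne v$ has $w_{u'}\ge w_u$ and $|x_{u'}-x_v|\le|y|$, then $u'v\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=r_u$ and $r'=r_v$. The left side of~\eqref{eq:cosh} equals $\cosh(r-r')+2\sinh r\sinh r'\,\zeta(y)^2$. So~\eqref{eq:cosh} is equivalent to
\[
\zeta(y)^2\le\Big(\frac{w_uw_v}{N}\Big)^2\rho,\qquad\text{where}\quad
\rho:=\frac{(1-e^{-(R+r-r')})(1-e^{-(R+r'-r)})}{(1-e^{-2r})(1-e^{-2r'})}.
\]
Since $r,r'\le R$ and $e^{-r},e^{-r'}\le\varepsilon\le1$, we have $(1+\varepsilon)^{-2}\le\rho\le(1-\varepsilon)^{-2}$. This gives (i) and the first bound in (ii). The second bound follows from the first if $\varepsilon\le\frac12$, and otherwise $w_uw_v/N>\frac12\ge|y|$. For (iii), the ball of radius $R$ around $v$ is convex and contains the origin, so it contains the segment from the origin to $u$. Moreover, the left side of~\eqref{eq:cosh} increases with $|y|$.
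\end{proof}

The next lemma shows that paths can be kept local.

\begin{lemma}\label{lem:fence}
Let $pp'\in E$ and let $\Sigma$ be the shorter closed arc between $x_p$ and $x_{p'}$. If $v$ lies over $\Sigma$ and in the component of $p$, then there is a path from $v$ to $p$ in which every edge has an endvertex over $\Sigma$.
\end{lemma}
\begin{proof}
Follow any path from $v$ to $p$. If it stays over $\Sigma$ we are done. Otherwise let $uz$ be its first edge with $x_z\notin\Sigma$. The shorter arc from $x_u$ to $x_z$ contains $x_q$ for some $q\in\{p,p'\}$. Let $q'$ be the other element of this pair. If $w_q\ge w_u$, then $qz\in E$ by Lemma~\ref{lem:adj}(iii). If $w_q<w_u$, the same lemma applied to the edge $qq'$ shows that $u$ equals or is adjacent to $q'$. In both cases we reach $\{p,p'\}$ through edges of the required kind, and we may finish with the edge $p'p$.
\end{proof}

A \emph{box} is a set of points whose position lies in a given arc and whose weight lies in a given interval. Call $G$ \emph{regular} if every box $B$ satisfies
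\[
\big||V\cap B|-n\mu(B)\big|\le L\sqrt{n\mu(B)}+L^2.
\]
In that case $|V\cap B|=O(n\mu(B)+L^2)$ for all boxes, and $|V\cap B|=(1+o(1))n\mu(B)$ uniformly over boxes with $n\mu(B)\ge L^3$. Let $\beta:=\frac12+\frac1{4\alpha}$, so that $\frac1{2\alpha}<\beta<1$. Call $G$ \emph{tame} if all weights are at most $n^\beta$. By~\eqref{eq:density}, this fails with probability at most $n^{1-2\alpha\beta}=o(1)$.

\begin{lemma}\label{lem:regular}
W.e.p.\ $G$ is regular. If $G$ is regular, then $d(v)=O(w_v+L^3)$ for all $v$, and $\Vol(V)=O(nL^3)$. If $G$ is also tame, then for $t\ge L^3$,
\begin{equation}\label{eq:tail}
\sum_{v:\,w_v>t}(d(v)+1)=O\big(nt^{1-2\alpha}+n^\beta L^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Replace the weight by its quantile, so that $\mu$ becomes Lebesgue measure on $\TT\times[0,1]$. Consider the $O(n^4)$ boxes with corners on the grid of mesh $1/n$. By Chernoff's bound, each of them obeys the required estimate with half the allowed error, except with probability $e^{-\Omega(L^2)}$. Any box lies between two grid boxes (the inner one possibly empty) whose expected counts differ by $O(1)$. This proves the first claim.

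By Lemma~\ref{lem:adj}(ii), the neighbors of $v$ with weight in $[2^i,2^{i+1})$ lie in a box with expected count $O(w_v2^{(1-2\alpha)i})$. Summing over the $O(L)$ values of $i$ bounds $d(v)$. The other two bounds follow by summing over dyadic ranges of weights, since $O(nt^{-2\alpha}+L^2)$ vertices have weight at least $t$.
\end{proof}

Let $\calI_j$ be the partition of $\TT$ into $2^j$ equal dyadic arcs, which we call \emph{cells}, and let $\ell_j:=N2^{-j}$. For an arc $I$, let $K(I,t)$ be the set of vertices over $I$ of weight at least $t$. The \emph{core} of $I\in\calI_j$ is $K(I):=K(I,5\sqrt{\ell_j})$. Let $j_*$ be the largest $j$ with $\ell_j\ge L^{4/(1-\alpha)}$, and put $\ell_*:=\ell_{j_*}$. Two sets of vertices are \emph{joined} if every vertex of the first equals or is adjacent to every vertex of the second.

\begin{cor}\label{cor:cores}
Let $G$ be regular, $j\le j_*$ and $I\in\calI_j$.
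\begin{enumerate}[(i)]
\item There are $O(\ell_j)$ vertices over $I$, and $|K(I)|=\Theta(\ell_j^{1-\alpha})$. If $j\ge1$, then $K(I)$ is joined to the core of the cell of $\calI_{j-1}$ containing $I$. Moreover $K(I)\subseteq U$. Thus every vertex of weight at least $5\sqrt{\ell_*}$ is in $U$.
\item Suppose $j=j_*$, and let $I^+$ be the union of $I$ and the two cells next to it. Any $v\in U_I$ is connected to any $q\in K(I)$ by a path of length $O(\ell_*)$ in which every edge has an endvertex over $I^+$.
\end{enumerate}
\end{cor}
\begin{proof}
The counts follow from regularity, and the cores are joined by Lemma~\ref{lem:adj}(i). The core of level $0$ consists of vertices with $r_v\le R/2$, so all cores lie in $U$ by induction. For (ii), Lemma~\ref{lem:adj}(i) shows that the cores of the three cells forming $I^+$ together induce a clique. Apply Lemma~\ref{lem:fence} with $p$ and $p'$ in the two outer cores, append the edge $pq$, and erase loops. The resulting path has at most twice as many edges as there are vertices over $I^+$.
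\end{proof}

Most of the argument takes place at one particular level. We fix
\[
J:=\lceil\sqrt L\,\rceil,\qquad M:=2^J,\qquad\ell:=\ell_J=N/M,\qquad\kappa:=M^{-1/2}.
\]
Note that $M=n^{o(1)}$ and that $M$ grows faster than every power of $L$.

\begin{lemma}\label{lem:equi}
There are constants $\bar c,\bar d>0$ such that the following holds w.e.p. If $G$ is tame, then uniformly over $I\in\calI_J$,
\begin{equation}\label{eq:equi}
|U_I|=(1+o(1))\bar cn/M\qquad\text{and}\qquad\Vol(U_I)=(1+o(1))\bar dn/M.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $\poimod$. We treat volumes. For cardinalities, replace the degree factors below by $1$. The letter $c$ stands for a positive constant that may decrease from line to line.

\smallskip\noindent\textbf{Concentration.}
Call a vertex a \emph{hub} if its weight exceeds $n^{1/10}$. Let $G'$ be obtained by deleting the hubs, and let $d'$ be the degree in $G'$. Put $\chi(v):=1$ if $G'$ contains a path of length at most $n^{1/10}$ from $v$ to a vertex of weight at least $5\sqrt{\ell_*}$. Otherwise put $\chi(v):=0$.

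Suppose that $G$ is regular and tame. Call $I\in\calI_{j_*}$ \emph{spoiled} if a hub or a neighbor of a hub lies over $I^+$. By Corollary~\ref{cor:cores}, we have $\chi(v)d'(v)\le\one_U(v)d(v)$, with equality unless $v$ lies over a spoiled cell. By~\eqref{eq:tail} there are $O(n^{1-c})$ spoiled cells, so $O(n^{1-c})$ vertices lie over them. Those of weight at most $n^{c/2}$ have volume $O(n^{1-c/2})$, and~\eqref{eq:tail} bounds the volume of the others. Hence, for every $I\in\calI_J$,
\[
\Vol(U_I)=\sum_{v:\,x_v\in I}\chi(v)d'(v)+O(n^{1-c}).
\]
Cut $I$ into $\lceil\sqrt n\,\rceil$ equal arcs. Let $Y_i$ be the contribution of the $i$th arc to the last sum, truncated at $n^{0.7}$. The truncation has no effect when $G$ is regular. An edge of $G'$ spans a distance of at most $n^{1/5}/N$. So $Y_i$ depends only on the points within distance $n^{3/10}/N$ of its arc, and this distance is much smaller than the length of the arc. Therefore the $Y_i$ with $i$ in a fixed class modulo $3$ are independent. By rotation invariance, their common law does not depend on $I$. By Hoeffding's inequality, w.e.p.\ $\sum_iY_i$ is within $n^{0.96}$ of its mean.

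We obtain a deterministic $\xi_n\le\Ex\Vol(V)=O(n)$ such that w.e.p., if $G$ is tame, then $\Vol(U_I)=\xi_n/M+O(n^{1-c})$ for all $I\in\calI_J$. It remains to show that $\xi_n/n$ has a positive limit.

\smallskip\noindent\textbf{Convergence.}
We have $\Ex\Vol(U)=\xi_n+o(n)$. Indeed, $G$ fails to be tame with polynomially small probability, $\Vol(V)=O(nL^3)$ for regular $G$, and $\Vol(V)\le|V|^2$ always. Add a vertex $o$ with $x_o=0$ and an independent weight distributed as in~\eqref{eq:density}. By the Mecke formula, $\Ex\Vol(U)=n\Ex[d(o)\one_U(o)]$. Given $w_o$, the degree $d(o)$ is Poisson with mean $O(w_o)$. As $2\alpha>1$, it is uniformly integrable. So convergence will follow once we show that $(d(o),\one_U(o))$ converges in law.

Fix $\epsilon\in(0,\frac12)$ and a large constant $a$. Consider the event that, for every $i\ge0$ with $2^ia\le N/2$, each of the arcs $(0,2^ia/N]$ and $[-2^ia/N,0)$ has over it a vertex of weight at least $5\sqrt{2^ia}$. It fails with probability at most $\sum_i2\exp(-\Omega((2^ia)^{1-\alpha}))\le\epsilon$. On this event the vertices found for consecutive $i$ are adjacent, and the last ones have weight above $\sqrt N$. Thus all of them lie in $U$.

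Let $\Sigma:=[-a/N,a/N]$. The vertices over $\Sigma$ of weight at least $5\sqrt a$ form a clique. On the event above, Lemma~\ref{lem:fence} shows that $o\in U$ if and only if $o$ is connected to this clique by a path in which every edge has an endvertex over $\Sigma$. In particular, $o\in U$ and $d(o)\ge1$ whenever $w_o\ge5\sqrt a$. This shows that the limit, if it exists, is positive.

The expected number of vertices of weight above $w_0$ that lie over $\Sigma$ or have a neighbor over $\Sigma$ is $O(aw_0^{1-2\alpha})$. This is less than $\epsilon$ for a large constant $w_0$. So, except with probability $2\epsilon$, the pair $(d(o),\one_U(o))$ can be read off from the window $\{N|x|\le a+w_0^2,\ w\le w_0\}$. In the coordinates $(z,w)=(Nx,w)$, the intensity in this window converges uniformly to $2\alpha e^{-C/2}w^{-2\alpha-1}$. By Lemma~\ref{lem:adj}, the adjacency rule converges to $\pi|z-z'|\le ww'$. Hence the law of the pair read off from the window converges. Since $\epsilon$ is arbitrary, the laws of $(d(o),\one_U(o))$ form a Cauchy sequence in total variation.
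\end{proof}

Call $G$ \emph{good} if it is regular, tame and satisfies~\eqref{eq:equi}. This holds a.a.s. The $o(1)$ terms in statements about good graphs will be uniform over all such graphs.

We end the section with the limiting form. Let
\[
\psi:=4\int_\TT\zeta(y)^{2-2\alpha}dy=\frac{c_\alpha}{1-\alpha},\qquad\nu(y):=\frac{\zeta(y)^{-2\alpha}}{\psi},\qquad
\calQ(g):=\iint_{\TT^2}(g(x)-g(y))^2\nu(x-y)\,dx\,dy.
\]
Define $\calQ_\kappa$ in the same way, but integrating only over $|x-y|\ge\kappa$. For later use, observe that
\begin{equation}\label{eq:Lambda}
\Lambda\nu(y)=(1-\alpha)L\,n^2\,(N\zeta(y))^{-2\alpha}.
\end{equation}

\begin{lemma}\label{lem:fourier}
For $g\in L^2(\TT)$ we have $\calQ(g)=\sum_{m\in\ZZ}\gamma_{|m|}|\hat g(m)|^2$ and $\calQ_\kappa(g)=\sum_{m\in\ZZ}\gamma^\kappa_{|m|}|\hat g(m)|^2$. Here $\gamma_m^\kappa\to\gamma_m$ for each fixed $m$, and $\gamma^\kappa_m=\Omega(\min\{m,1/\kappa\}^{2\alpha-1})$ uniformly in $m\ge1$. The sequence $\gamma_m$ is strictly increasing, and $\gamma_m=\Omega(m^{2\alpha-1})$. In particular,
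\begin{equation}\label{eq:fatou}
g_n\to g\text{ in }L^2(\TT)\quad\Longrightarrow\quad\liminf_n\calQ_\kappa(g_n)\ge\calQ(g).
\end{equation}
\end{lemma}
\begin{proof}
By Parseval's identity, the multiplier of $\calQ_\kappa$ is $\gamma_m^\kappa=\int_{|y|\ge\kappa}4\sin^2(\pi my)\nu(y)\,dy$. That of $\calQ$ is the full integral $\gamma_m^0$, and $\gamma^\kappa_m\to\gamma^0_m$. We have $\gamma_0^0=0$ and $\gamma_1^0=1$. The increments are
\[
a_m:=\gamma^0_{m+1}-\gamma^0_m=\frac4\psi\int_0^1\sin((2m+1)\pi y)(\sin\pi y)^{1-2\alpha}dy.
\]
The derivative of $(\sin\pi y)^{2-2\alpha}\sin(2m\pi y)$ has integral zero over $[0,1]$. For $m\ge1$ this reads $(1-\alpha)(a_m+a_{m-1})+m(a_m-a_{m-1})=0$, that is, $a_m=a_{m-1}\frac{m-1+\alpha}{m+1-\alpha}$. The increments of~\eqref{eq:gamma} obey the same recursion. Hence $\gamma^0_m=\gamma_m$, and all increments are positive.

For the lower bounds, restrict the integral to $[a,2a]$, where $a:=\max\{\kappa,1/(4m)\}$. The average of $\sin^2(\pi my)$ on this interval is bounded away from zero, so $\gamma_m^\kappa=\Omega(a^{1-2\alpha})$. Letting $\kappa\to0$ bounds $\gamma_m$. Finally,~\eqref{eq:fatou} is Fatou's lemma for the sum over $m$.
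\end{proof}

\section{Spectral gap}\label{sec:gap}
For $f:U\to\RR$ put
\[
\calE(f):=\sum_{uv\in F}(f(u)-f(v))^2\qquad\text{and}\qquad\calD(f):=\calE(f)/\Lambda.
\]
Let $\calE_I(f)$ be the part of $\calE(f)$ that comes from edges with both endvertices over $I$. Write $\av{A}$ for the unweighted average of $f$ on $A$. If $A,B\subseteq U_I$ are non-empty and joined, Jensen's inequality gives
\begin{equation}\label{eq:joined}
(\av{A}-\av{B})^2\le\frac1{|A||B|}\sum_{u\in A,\,v\in B}(f(u)-f(v))^2\le\frac{2\calE_I(f)}{|A||B|}.
\end{equation}
For regular $G$ and $j\le j_*$, let $f_j:\TT\to\RR$ be the step function equal to $\av{K(I)}$ on each $I\in\calI_j$. Conversely, a function $g$ on $\TT$ defines the function $g^\circ(v):=g(x_v)$ on $U$.

We let $\sigma$ denote the stationary measure $d(v)/\Vol(U)$ or the uniform probability measure on $U$. Unless we say otherwise, statements hold for both choices. Norms $\|\cdot\|_p$ are taken with respect to $\sigma$ on $U$ and Lebesgue measure on $\TT$. For good $G$, each cell of $\calI_J$ has $\sigma$-measure $(1+o(1))/M$. Therefore
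\begin{equation}\label{eq:norms}
\|f_J^\circ\|_p=(1+o(1))\|f_J\|_p\quad(p=1,2),\qquad\text{and}\qquad\sum_{v\in U}\sigma(v)g(x_v)\to\int_\TT g
\end{equation}
for every piecewise continuous $g$. The convergence is uniform over the translates of $g$.

\subsection{A local Poincar\'e inequality}
We first show that a function of small energy is close to its step function.

\begin{proposition}\label{prop:poincare}
If $G$ is regular and $j\le j_*$, then every $f:U\to\RR$ satisfies
\[
\sum_{v\in U}(f(v)-f_j(x_v))^2=O\big(\ell_j^{2\alpha-1}+\ell_*^2\big)\calE(f).
\]
\end{proposition}
\begin{proof}
Let $I\in\calI_{j_*}$, and let $\calE_I^+(f)$ be the contribution to $\calE(f)$ of the edges with an endvertex over $I^+$. By Cauchy--Schwarz along the path of Corollary~\ref{cor:cores}(ii), we have $(f(v)-f(q))^2=O(\ell_*)\calE_I^+(f)$ for $v\in U_I$ and $q\in K(I)$. Average over $q$, and then sum over $v$ and $I$. Each edge is counted for at most six cells, so
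\[
\sum_{v\in U}(f(v)-f_{j_*}(x_v))^2=O(\ell_*^2)\calE(f).
\]
Now let $i<j_*$ and $I\in\calI_i$. By~\eqref{eq:joined} and Corollary~\ref{cor:cores}(i), we have $(f_{i+1}-f_i)^2=O(\ell_i^{2\alpha-2})\calE_I(f)$ on $I$. Since $|U_I|=O(\ell_i)$,
\[
\sum_{v\in U}(f_{i+1}(x_v)-f_i(x_v))^2=O(\ell_i^{2\alpha-1})\calE(f).
\]
The claim follows from the triangle inequality in $\ell^2(U)$, because $\sum_{i\ge j}\ell_i^{\alpha-1/2}=O(\ell_j^{\alpha-1/2})$.
\end{proof}

To pass to the stationary measure, we compare each vertex of large degree with its neighbors of small degree.

\begin{lemma}\label{lem:degrees}
Let $G$ be regular, and suppose that all weights are at most $\ell_j$. Then every $g:U\to\RR$ satisfies
\[
\sum_{v\in U}d(v)g(v)^2=O(L^4)\sum_{v\in U}g(v)^2+O(1)\sum_{I\in\calI_j}\calE_I(g).
\]
\end{lemma}
\begin{proof}
Vertices with $w_v\le L^4$ have degree $O(L^4)$, so the first term accounts for them. Suppose $w_v>L^4$. The cell of $\calI_j$ containing $x_v$ includes an arc of length $w_v/(7N)$ with endpoint $x_v$. Let $A(v)$ be the set of vertices over this arc with weight at most $2$. They are neighbors of $v$, and $|A(v)|=\Omega(w_v)=\Omega(d(v))$ by regularity. Hence
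\[
d(v)g(v)^2=O(1)\sum_{u\in A(v)}\big((g(v)-g(u))^2+g(u)^2\big).
\]
Sum over $v$, and note that a vertex $u$ of weight at most $2$ belongs to at most $d(u)=O(L^3)$ of the sets $A(v)$.
\end{proof}

\begin{cor}\label{cor:approx}
If $G$ is good, then $\|f-f_J^\circ\|_2^2\le\epsilon_n\calD(f)$ for all $f:U\to\RR$, where $\epsilon_n=O(L^5M^{1-2\alpha})$.
\end{cor}
\begin{proof}
Since $n^\beta\le\ell$, Lemma~\ref{lem:degrees} applies with $j=J$ and $g=f-f_J^\circ$. For $I\in\calI_J$ we have $\calE_I(g)=\calE_I(f)$. With Proposition~\ref{prop:poincare}, we get $\|g\|_2^2=O(L^4\ell^{2\alpha-1}/n)\calE(f)$ for both choices of $\sigma$. Finally, $\ell^{2\alpha-1}\Lambda/n=\Theta(LM^{1-2\alpha})$.
\end{proof}

\subsection{The energy of long edges}
Set $\eta:=1/L$ and
\[
t_+:=(\ell/L^5)^{1/(2\alpha)}=n^{\frac1{2\alpha}+o(1)},\qquad t_-:=7\ell/t_+=n^{1-\frac1{2\alpha}+o(1)}.
\]
The interval $[t_-,t_+]$ contains $5\sqrt\ell$ and is invariant under $t\mapsto7\ell/t$. For $I\in\calI_J$ define the \emph{layer} $A(I,t):=K(I,t)\setminus K(I,(1+\eta)t)$.

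\begin{lemma}\label{lem:layers}
Let $G$ be regular. Uniformly over $I\in\calI_J$ and $t\in[t_-,t_+]$, the sets $K(I,t)$ and $A(I,t)$ lie in $U$, and
\[
|K(I,t)|=(1+o(1))\frac nMt^{-2\alpha},\qquad|A(I,t)|=(1+o(1))2\alpha\eta\frac nMt^{-2\alpha}.
\]
Moreover, for every $f$, both $\av{K(I,t)}$ and $\av{A(I,t)}$ are within $\delta_I$ of $\av{K(I)}$, where $\delta_I=O(L\ell^{\alpha-1})\calE_I(f)^{1/2}$.
\end{lemma}
\begin{proof}
The sets lie in $U$ because $t_-\ge5\sqrt{\ell_*}$. Their expected sizes are given by~\eqref{eq:density} and are $\Omega(L^4)$, so regularity gives the counts.

Let $t,t'\in[t_-,t_+]$ with $t\le t'\le2t$. By Lemma~\ref{lem:adj}(i), both $K(I,t)$ and $K(I,t')$ are joined to $K(I,7\ell/t)$. In each case the product of the two sizes is $\Theta(\ell^{2-2\alpha})$. By~\eqref{eq:joined},
\[
|\av{K(I,t)}-\av{K(I,t')}|=O(\ell^{\alpha-1})\calE_I(f)^{1/2}.
\]
Any $t\in[t_-,t_+]$ is reached from $5\sqrt\ell$ in $O(L)$ such steps. This proves the claim for $K(I,t)$. The layer $A(I,t)$ is also joined to $K(I,7\ell/t)$, and now the product of the sizes is $\Theta(\ell^{2-2\alpha}/L)$. One more use of~\eqref{eq:joined} completes the proof.
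\end{proof}

The following inequality is the heart of the paper.

\begin{proposition}\label{prop:lower}
If $G$ is regular and tame, then $\calD(f)\ge(1-o(1))\calQ_\kappa(f_J)$, uniformly over all $f:U\to\RR$.
\end{proposition}
\begin{proof}
Call a pair $\{I,I'\}$ of cells of $\calI_J$ \emph{far} if $|x-y|\ge\kappa$ for some $x\in I$ and $y\in I'$. Fix a far pair, in either order. Let $\zeta_0$ be the supremum of $\zeta(x-y)$ on $I\times I'$, and let $\nu_{II'}:=\iint_{I\times I'}\nu(x-y)\,dx\,dy$. Since $1/M=o(\kappa)$, we have $|x-y|\ge\kappa/2$ and $\zeta(x-y)=(1+o(1))\zeta_0$ throughout $I\times I'$. Put $S:=(1+\eta)\zeta_0N$, and note that $7\ell\le S\le2N$.

Let $t$ range over the powers of $1+\eta$ in $[2N/t_+,t_+]$. The number of such $t$ is
\[
(1+o(1))\,\eta^{-1}\log\frac{t_+^2}{2N}=(1+o(1))\,\eta^{-1}\Big(\frac1\alpha-1\Big)L.
\]
For each of them, $t$ and $S/t$ lie in $[t_-,t_+]$. As $G$ is tame, Lemma~\ref{lem:adj}(i) applies with $\varepsilon\le\eta$. It shows that $A(I,t)$ and $K(I',S/t)$ span a complete bipartite graph. By Lemma~\ref{lem:layers}, this graph has
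\[
(1+o(1))\,2\alpha\eta\,\frac{n^2}{M^2}(\zeta_0N)^{-2\alpha}
\]
edges. The layers $A(I,t)$ are disjoint, so these graphs are edge-disjoint. By~\eqref{eq:Lambda}, together they have $(2+o(1))\Lambda\nu_{II'}$ edges.

Write $a_{II'}:=|\av{K(I)}-\av{K(I')}|$. By Jensen's inequality and Lemma~\ref{lem:layers}, the average of $(f(u)-f(v))^2$ over the edges of any one of these bipartite graphs is at least
\[
(a_{II'}-\delta_I-\delta_{I'})_+^2\ge(1-\eta)a_{II'}^2-\eta^{-1}(\delta_I+\delta_{I'})^2.
\]
Different far pairs use different edges, and $2\sum\nu_{II'}a_{II'}^2\ge\calQ_\kappa(f_J)$, the sum being over unordered far pairs. Hence
\[
\calD(f)\ge(1-o(1))\calQ_\kappa(f_J)-O(L)\sum_{I\in\calI_J}\delta_I^2\sum_{I':\{I,I'\}\text{ far}}\nu_{II'}.
\]
The inner sum is at most $M^{-1}\int_{|y|\ge\kappa/2}\nu=O(\kappa^{1-2\alpha}/M)$. Also,
\[
\sum_I\delta_I^2=O(L^2\ell^{2\alpha-2})\calE(f)=O(L^3M^{2-2\alpha})\calD(f).
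\]
So the error term is $O(L^4(M\kappa)^{1-2\alpha})\calD(f)=o(1)\calD(f)$, and it can be moved to the left side.
\end{proof}

We now show that this bound is attained by functions of the position. Let $\calW$ be the event that all weights are at most $W:=n^{1/(2\alpha)}L$. By~\eqref{eq:density}, it holds a.a.s. The restriction to $\calW$ matters in the next lemma, since rare vertices of larger weight would change the constant.

\begin{lemma}\label{lem:moment}
Let $\Phi=\Phi_n:\TT^2\to[0,\infty)$ be symmetric and measurable, with $\int_\TT\Phi(x,x+y)\,dx=O(|y|)$ uniformly in $n$ and $y$. Then, in both models,
\[
\Ex\Big[\one_\calW\sum_{uv\in E}\Phi(x_u,x_v)\Big]\le\Lambda\Big(\iint_{\TT^2}\Phi(x,y)\nu(x-y)\,dx\,dy+o(1)\Big).
\]
\end{lemma}
\begin{proof}
Consider two points with independent weights $w,w'$ whose positions differ by $y\ne0$. If they are adjacent and $w,w'\le W$, then Lemma~\ref{lem:adj}(ii) gives $ww'\ge t:=(1-W^2/N^2)N\zeta(y)$. In particular $w\ge t/W$. By~\eqref{eq:density}, the probability of this event is at most
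\[
(1+o(1))\int_{t/W}^W2\alpha w^{-2\alpha-1}\Big(\frac wt\Big)^{2\alpha}dw=(1+o(1))\,2\alpha t^{-2\alpha}\log\frac{W^2}t.
\]
Here $\log(W^2/t)=(\frac1\alpha-1+o(1))L+\log(1/\zeta(y))$. The expected number of pairs of vertices is at most $n^2/2$. So by~\eqref{eq:Lambda}, the expectation in the statement is at most
\[
\Lambda\iint_{\TT^2}\Phi(x,x+y)\,\nu(y)\Big(1+o(1)+O\Big(\frac{\log(1/\zeta(y))}L\Big)\Big)dx\,dy.
\]
Since $\alpha<1$, the function $|y|\nu(y)(1+\log(1/\zeta(y)))$ is integrable, and the lemma follows.
\end{proof}

We will use the following elementary fact twice. Let $a\ge0$ be a constant and let $X_n\ge0$. Then
\begin{equation}\label{eq:squeeze}
X_n\ge a-o(1)\text{ a.a.s.\ and }\Ex X_n\le a+o(1)\quad\Longrightarrow\quad X_n\to a\text{ in probability.}
\end{equation}
Indeed, $\Ex|X_n-a|=\Ex(X_n-a)+2\Ex(a-X_n)_+\le o(1)$.

\begin{cor}\label{cor:upper}
If $g$ is a real trigonometric polynomial or the indicator of an arc, then $\calD(g^\circ)\to\calQ(g)$ in probability.
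\end{cor}
\begin{proof}
On each cell of $\calI_J$, the value of $(g^\circ)_J$ is an average of values of $g$ on that cell. Hence $(g^\circ)_J\to g$ in $L^2(\TT)$, uniformly over good graphs. By Proposition~\ref{prop:lower} and~\eqref{eq:fatou}, a.a.s.\ $\calD(g^\circ)\ge\calQ(g)-o(1)$. Apply Lemma~\ref{lem:moment} with $\Phi(x,y)=(g(x)-g(y))^2$, and then~\eqref{eq:squeeze} with $X_n=\one_\calW\calD(g^\circ)$.
\end{proof}

By a diagonal argument, we can choose sets of good graphs, which we call \emph{typical}, with the following two properties. A.a.s.\ $G$ is typical. Along every sequence of typical graphs, $\calD(g^\circ)\to\calQ(g)$ for $g=\one_{[0,1/2)}$ and for all trigonometric polynomials $g$ with integer coefficients. By polarization, this convergence is then uniform over bounded sets of trigonometric polynomials of fixed degree. To prove a convergence in probability, it now suffices to prove it along an arbitrary sequence of typical graphs.

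\subsection{Eigenvalues and eigenvectors}
In this subsection and in Section~\ref{sec:mixing}, $\sigma$ is the stationary measure. Then
\begin{equation}\label{eq:diag}
\calD(f)=\sum_kT\lambda_k\langle f,\varphi_k\rangle_\sigma^2,
\end{equation}
so the numbers $T\lambda_k$ are the min-max values of $\calD(f)/\|f\|_2^2$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The convergence of $\Vol(U)/n$ follows from Lemma~\ref{lem:equi}. Fix $k$ and let $m:=\lceil k/2\rceil$.

\smallskip\noindent\textbf{Lower bound for good graphs.}
The functions $f$ such that $\widehat{f_J}(i)=0$ for all $|i|<m$ form a subspace of codimension at most $2m-1\le k$. By Lemma~\ref{lem:fourier}, $\inf_{i\ge m}\gamma_i^\kappa\to\gamma_m$. So on this subspace Proposition~\ref{prop:lower} gives $\calD(f)\ge(\gamma_m-o(1))\|f_J\|_2^2$. By Corollary~\ref{cor:approx} and~\eqref{eq:norms},
\[
\|f\|_2\le(1+o(1))\|f_J\|_2+(\epsilon_n\calD(f))^{1/2}\le(\gamma_m^{-1/2}+o(1))\calD(f)^{1/2}.
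\]
By the Courant--Fischer theorem, $T\lambda_k\ge\gamma_m-o(1)$.

\smallskip\noindent\textbf{Upper bound for typical graphs.}
Let $g$ range over the trigonometric polynomials of degree at most $m$ with $\|g\|_2=1$. Uniformly in $g$, we have $\|g^\circ\|_2=1+o(1)$ and $\calD(g^\circ)=\calQ(g)+o(1)\le\gamma_m+o(1)$. The functions $g^\circ$ therefore span a space of dimension $2m+1\ge k+1$, and $T\lambda_k\le\gamma_m+o(1)$. This proves (i).

\smallskip\noindent\textbf{Graphs that are not tame.}
W.e.p.\ $G$ is either good, or regular and not tame. In the first case (ii) follows from the lower bound above and~\eqref{eq:equi}. In the second case, let $z$ be a vertex with $w_z>n^\beta$. Let $j$ be the largest integer with $\ell_j\ge(N/n^\beta)^2$, and note that $0\le j\le j_*$. By Lemma~\ref{lem:adj}(i), $\{z\}$ is joined to every core of level $j$. Therefore
\[
\sum_{v\in U}(f_j(x_v)-f(z))^2\le\sum_{I\in\calI_j}\frac{|U_I|}{|K(I)|}\sum_{u\in K(I)}(f(u)-f(z))^2=O(\ell_j^\alpha)\calE(f).
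\]
By Proposition~\ref{prop:poincare}, the same bound holds for $\sum_v(f(v)-f(z))^2$. All weights are at most $\ell_0=N$. So Lemma~\ref{lem:degrees}, at level $0$ and with $g=f-f(z)$, gives
\[
\sum_{v\in U}d(v)(f(v)-f(z))^2=O(L^4\ell_j^\alpha)\calE(f).
\]
Since $\ell_j^\alpha=\Theta(n^{\alpha-1/2})$, we obtain $\lambda_k\ge\lambda_1=\Omega(n^{-(\alpha-1/2)}L^{-4})$. This is much larger than $\Lambda/n$.
\end{proof}

\begin{remark}\label{rem:wep}
The graph fails to be tame with probability $\Theta(n^{1-2\alpha\beta})$. By the last step of the proof, the spectral gap then exceeds its typical value by a power of $n$, provided $G$ is regular. So the upper bound on $\lambda_1$ cannot hold w.e.p.
\end{remark}

Let $\Pi_m$ be the orthogonal projection of $L^2(\sigma)$ onto the span of $\varphi_0,\dots,\varphi_{2m}$. Let $Z_0:=\Pi_0$, and for $m\ge1$ define
\[
(Z_mf)(u):=\sum_{v\in U}2\cos(m(\theta_u-\theta_v))f(v)\sigma(v).
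\]

\begin{proof}[Proof of Theorem~\ref{th:vectors}]
We work along a sequence of typical graphs. By~\eqref{eq:norms}, the functions $1$, $\sqrt2\cos i\theta_v$ and $\sqrt2\sin i\theta_v$, for $1\le i\le m$, have Gram matrix $I+o(1)$ in $L^2(\sigma)$. Let $g_0,\dots,g_{2m}$ be obtained from them by the Gram--Schmidt process, and let $\Pi_m'$ be the projection onto their span. Then $\Pi_m'=Z_0+\dots+Z_m+o(1)$ in operator norm. Both $\sum_i\calD(g_i)$ and $\sum_{k\le2m}T\lambda_k$ tend to $2(\gamma_1+\dots+\gamma_m)$.

The numbers $a_k:=\|\Pi_m'\varphi_k\|_2^2$ lie in $[0,1]$ and add up to $2m+1$. So by~\eqref{eq:diag},
\[
o(1)=\sum_kT\lambda_ka_k-\sum_{k\le2m}T\lambda_k\ge T(\lambda_{2m+1}-\lambda_{2m})\sum_{k>2m}a_k.
\]
The factor in front of the last sum tends to $\gamma_{m+1}-\gamma_m>0$. Hence $\|\Pi_m-\Pi_m'\|_{\mathrm{HS}}^2=2\sum_{k>2m}a_k\to0$. Taking differences,
\begin{equation}\label{eq:proj}
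\|\Pi_m-\Pi_{m-1}-Z_m\|_{2\to2}\to0\qquad(m\ge1).
\end{equation}
Thus the asymptotically orthonormal functions $\sqrt2\cos m\theta_v$ and $\sqrt2\sin m\theta_v$ are within $o(1)$ of the span of $\varphi_{2m-1}$ and $\varphi_{2m}$. Their coefficients in this basis form a matrix within $o(1)$ of an orthogonal matrix, which we take as $S_m$.
\end{proof}

\section{Mixing time}\label{sec:mixing}
The usual bound on the mixing time in terms of $\lambda_1$ loses a factor $\log n$. We avoid this loss with an inequality of Nash type, which holds for both choices of $\sigma$. Put $m_*:=L^{2/(2\alpha-1)}$.

\begin{lemma}\label{lem:nash}
There is a constant $C_0$ such that, for good $G$, all $f:U\to\RR$ and all real $m\in[1,m_*]$,
\[
\|f\|_2^2\le C_0m^{1-2\alpha}\calD(f)+C_0m\|f\|_1^2.
\]
\end{lemma}
\begin{proof}
Every Fourier coefficient of $f_J$ is at most $\|f_J\|_1$ in absolute value, and $m\le1/\kappa$. Split the frequencies at $m$, and use Lemma~\ref{lem:fourier} and Proposition~\ref{prop:lower} for the high ones. This gives
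\[
\|f_J\|_2^2\le3m\|f_J\|_1^2+O(m^{1-2\alpha})\calD(f).
\]
By Corollary~\ref{cor:approx} and~\eqref{eq:norms}, we have $\|f\|_2^2=O(\|f_J\|_2^2+\epsilon_n\calD(f))$ and $\|f_J\|_1^2=O(\|f\|_1^2+\epsilon_n\calD(f))$. It remains to note that $m\epsilon_n=o(m^{1-2\alpha})$, since $M$ outgrows every power of $L$.
\end{proof}

Let $\rho_s^v:=P^s(v,\cdot)/\sigma(\cdot)$. By reversibility, $\rho^v_{s+1}=P\rho^v_s$. Also $\Delta_H(s)=\frac12\max_v\|\rho_s^v-1\|_1$.

\begin{lemma}\label{lem:density}
For every fixed $\tau>0$ and all good $G$, we have $\max_{v\in U}\|\rho^v_{\lfloor2\tau T\rfloor}\|_2=O(1)$, where the constant depends on $\tau$.
\end{lemma}
\begin{proof}
Let $u_s:=\|\rho_s^v\|_2^2$, so that $u_0\le\Vol(U)=O(n)$. The spectrum of $P$ lies in $[0,1]$, and hence
\[
u_s-u_{s+1}=\langle\rho_s^v,(I-P^2)\rho_s^v\rangle_\sigma\ge\langle\rho_s^v,(I-P)\rho_s^v\rangle_\sigma=\frac{\calD(\rho_s^v)}{2T}.
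\]
Since $\|\rho_s^v\|_1=1$, Lemma~\ref{lem:nash} shows that for $1\le m\le m_*$,
\[
u_s\ge2C_0m\quad\Longrightarrow\quad u_{s+1}\le\Big(1-\frac{m^{2\alpha-1}}{4C_0T}\Big)u_s.
\]
Taking $m=m_*$, we see that $u_s$ falls below $2C_0m_*$ within $O(TLm_*^{1-2\alpha})=O(T/L)$ steps. After that, passing from $4C_0m$ to $2C_0m$ takes $O(Tm^{1-2\alpha})$ steps. Summing a geometric series, we get $u_s\le2C_0m$ after $O(T/L+Tm^{1-2\alpha})$ steps. This is less than $\tau T$ when $m$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixing}]
By Lemma~\ref{lem:fourier}, $q_t(x)$ is jointly continuous in $t>0$ and $x$. It is the density at time $t$ of the symmetric L\'evy process on $\TT$ with jump measure $2\nu(y)\,dy$, because $\gamma_m=\int(1-\cos2\pi my)\,2\nu(y)\,dy$. Thus $\Delta$ is continuous. It tends to $1$ as $t\to0$, since the process then concentrates at its starting point. As $\nu\ge1/\psi$, the process jumps to a uniform point at rate $2/\psi$, so $\Delta(t+t')\le e^{-2t'/\psi}\Delta(t)$. Also $\Delta(t)\ge\frac12\hat q_t(1)>0$. Hence $\Delta$ decreases strictly to $0$.

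Now work along a sequence of typical graphs. Let
\[
(Q_tf)(u):=\sum_{v\in U}q_t(x_u-x_v)f(v)\sigma(v),\qquad\text{so that}\quad Q_t=\sum_{m\ge0}e^{-\gamma_mt}Z_m.
\]
We claim that, for fixed $t>0$,
\begin{equation}\label{eq:semigroup}
\|P^s-Q_t\|_{2\to2}\to0\qquad\text{whenever }s=(2t+o(1))T.
\end{equation}
Indeed, by Theorem~\ref{th:main}, the eigenvalue $(1-\lambda_k/2)^s$ of $P^s$ tends to $\exp(-t\gamma_{\lceil k/2\rceil})$. So by~\eqref{eq:proj}, $P^s\Pi_m=\sum_{i\le m}e^{-\gamma_it}Z_i+o(1)$ for each fixed $m$. The remainders $P^s(I-\Pi_m)$ and $\sum_{i>m}e^{-\gamma_it}Z_i$ have norms at most $e^{-\gamma_{m+1}t}+o(1)$ and $2\sum_{i>m}e^{-\gamma_it}$. Letting $m\to\infty$ proves~\eqref{eq:semigroup}. We also note that, by~\eqref{eq:norms},
\begin{equation}\label{eq:translate}
\sum_{u\in U}\sigma(u)|q_t(x_u-y)-1|\to2\Delta(t)\qquad\text{uniformly in }y\in\TT.
\end{equation}

Let $s:=\lfloor2tT\rfloor$. For the upper bound, fix $0<\tau<t$ and let $\rho:=\rho^v_{\lfloor2\tau T\rfloor}$. By Lemma~\ref{lem:density} and~\eqref{eq:semigroup}, $\|\rho_s^v-Q_{t-\tau}\rho\|_2\to0$ uniformly in $v$. Since $\rho$ is a probability density, $Q_{t-\tau}\rho$ is a convex combination of translates of $q_{t-\tau}$. So~\eqref{eq:translate} gives $\Delta_H(s)\le\Delta(t-\tau)+o(1)$. Now let $\tau\to0$.

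For the lower bound, fix $\delta>0$. Choose an arc $I$ around $0$ such that $|q_t(x-y)-q_t(x)|\le\delta$ for all $x\in\TT$ and $y\in I$. Let $\rho:=\one_{U_I}/\sigma(U_I)$, which is bounded. By convexity,~\eqref{eq:semigroup} and~\eqref{eq:translate},
\[
2\Delta_H(s)\ge\|P^s\rho-1\|_1=\|Q_t\rho-1\|_1+o(1)\ge2\Delta(t)-\delta-o(1).
\]
Thus $\Delta_H(s)\to\Delta(t)$. The statement on $t_{\mathrm{mix}}$ follows because $\Delta_H$ is non-increasing and $\Delta$ is strictly decreasing.
\end{proof}

\section{Conductance and bisections}\label{sec:cuts}
We use the rearrangement inequality on the circle~\cite{BT76,FL76} in the following form. Let $\phi(y)$ be a bounded, non-negative and non-increasing function of $|y|$. Then, among measurable sets $A\subseteq\TT$ of a given measure, an arc maximizes $\iint_{A\times A}\phi(x-y)\,dx\,dy$.

Apply this to $\phi=\min\{\nu,\nu_0\}$ and let $\nu_0\to\infty$. It follows that arcs minimize $\calQ(\one_A)$ among sets of a given measure. So if $A$ has measure $a\le\frac12$, then
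\begin{equation}\label{eq:iso}
\calQ(\one_A)\ge\int_\TT2\min\{|y|,a\}\,\nu(y)\,dy\ge2a\int_\TT2|y|\,\nu(y)\,dy=2ap_\alpha,
\end{equation}
with equality for a half circle. Note also that $|\partial S|=\Lambda\calD(\one_S)$ for $S\subseteq U$.

\begin{proposition}\label{prop:iso}
Let $G$ be good. For both choices of $\sigma$, and uniformly over $S\subseteq U$ with $0<\sigma(S)\le\frac12$, we have $\calD(\one_S)\ge(2p_\alpha-o(1))\sigma(S)$.
\end{proposition}
\begin{proof}
Otherwise there are a constant $p<p_\alpha$ and a sequence of good graphs and sets $S$ such that $f:=\one_S$ satisfies $\calD(f)\le2p\,\sigma(S)$. Lemma~\ref{lem:nash} gives
\[
\sigma(S)\le2C_0p\,m^{1-2\alpha}\sigma(S)+C_0m\,\sigma(S)^2.
\]
Taking $m$ to be a large constant shows that $\sigma(S)=\Omega(1)$. Pass to a subsequence along which $\sigma(S)\to a\in(0,\frac12]$.

By Proposition~\ref{prop:lower}, $\calQ_\kappa(f_J)=O(1)$. So by Lemma~\ref{lem:fourier}, $\sum_{|i|>m}|\widehat{f_J}(i)|^2=O(\min\{m,1/\kappa\}^{1-2\alpha})$ for all $m\ge1$. Hence, along a further subsequence, $f_J$ converges in $L^2(\TT)$ to some $g:\TT\to[0,1]$. By Corollary~\ref{cor:approx}, $\|f-f_J^\circ\|_2\to0$. Together with~\eqref{eq:norms}, this gives $\int g=\int g^2=a$. Thus $g$ is the indicator of a set of measure $a$. Now Proposition~\ref{prop:lower},~\eqref{eq:fatou} and~\eqref{eq:iso} yield $\liminf\calD(f)\ge2ap_\alpha$, a contradiction.
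\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cuts}]
With $\sigma$ the stationary measure, Proposition~\ref{prop:iso} gives $Th(H)\ge2p_\alpha-o(1)$ for good $G$. For typical $G$, the set $S=U_{[0,1/2)}$ has $\sigma(S)\to\frac12$ and $\calD(\one_S)\to p_\alpha$. So $S$ or its complement gives the matching upper bound.

With $\sigma$ the uniform measure, Proposition~\ref{prop:iso} gives $b(H)\ge(p_\alpha-o(1))\Lambda$ for good $G$. A half disk need not bisect $U$ exactly, so for the upper bound we use an averaging argument. Order $U$ cyclically by position, and consider the $|U|$ sets formed by $\lfloor|U|/2\rfloor$ consecutive vertices. An edge $uv$ is cut by at most $2|U_\Sigma|$ of them, where $\Sigma$ is the shorter closed arc between $x_u$ and $x_v$.

Let $G$ be good and write $y=x_u-x_v$. By regularity, $|U_\Sigma|=O(n|y|+L^2)$. If $|y|\ge\kappa$, then~\eqref{eq:equi} gives $|U_\Sigma|\le(1+o(1))|U||y|$. Averaging over the $|U|$ sets, and using $|F|=O(|U|)$, we obtain
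\[
b(H)\le\sum_{uv\in E}\phi_n(x_u-x_v)+O(L^2),\qquad\phi_n(y):=(2+o(1))|y|+O(|y|)\one_{\{|y|<\kappa\}},
\]
where $\phi_n$ is deterministic. We have $\int\phi_n\nu\to p_\alpha$. Let $X_n$ equal $b(H)/\Lambda$ when $G$ is good and $\calW$ holds, and $0$ otherwise. Lemma~\ref{lem:moment} gives $\Ex X_n\le p_\alpha+o(1)$, and~\eqref{eq:squeeze} completes the proof.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}
For every $\frac12<\alpha<1$, we have found the first-order asymptotics of the low eigenvalues, the mixing time, the conductance and the minimum bisection of the giant component. All four are governed by one quadratic form on the circle. The only constant for which we have no closed formula is $\bar d$, the limit of $\Vol(U)/n$.

Several questions remain. The first concerns fluctuations. Each of the few heaviest vertices carries about $n^{2(1-\alpha)}$ long edges. We therefore expect, but have not proved, that $T\lambda_1$ has non-Gaussian fluctuations of order $1/\log n$, and that $T(\lambda_2-\lambda_1)$ has the same order. The second is whether the convergence in Theorem~\ref{th:vectors} holds uniformly over the vertices. Finally, our argument uses both $\alpha>\frac12$ and $\alpha<1$, and it leaves open the endpoint $\alpha=1$, where a giant component exists if the average degree is large enough~\cite{BFM15}.

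\end{document}
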